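# The minimum number of cliques in a graph of given minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2010 Lo conjectured a sharp lower bound on the number of $r$-cliques in a graph with $n$ vertices and minimum degree $\delta$, together with a description of the graphs attaining it. We prove the conjecture for all $r$, $n$ and $\delta$. More strongly, we show that Lo's graphs minimise each ratio $k_{t+1}/k_t$ of consecutive clique counts. The proof is a weighted double count of cliques of consecutive orders.

## 1. Introduction

Let $k_r(G)$ be the number of $r$-cliques of a graph $G$. Let $k_r(n,\delta)$ be its minimum over graphs with $n$ vertices and minimum degree $\delta$, where $1\le\delta<n$. Throughout, write
$$m=n-\delta,\qquad n=pm+b\quad(p\ge1,\ 1\le b\le m),\qquad c=b/m\in(0,1].$$

Let $\mathcal E(n,m)$ be the family of graphs that are joins of $p-1$ independent sets of size $m$ and one triangle-free $b$-regular graph on $m+b$ vertices. These graphs are $\delta$-regular. Each has exactly $L_r$ cliques of order $r$, where
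$$\sum_{r\ge0}L_rz^r=(1+mz)^{p-1}\Big(1+(m+b)z+\tfrac12b(m+b)z^2\Big).\tag{1}$$
We use (1) to define $L_r$ even when $\mathcal E(n,m)$ is empty. Note that $L_1=n$, that $L_2=n\delta/2$, and that $L_r>0$ exactly when $r\le p+1$.

**Conjecture** (Lo [7, Conjecture 1.2]). *For $r\ge3$ we have $k_r(n,\delta)\ge L_r$. For $3\le r\le p+1$, the graphs attaining this bound are exactly the members of $\mathcal E(n,m)$.*

In Lo's notation, $\beta=m/n$ and $L_r=g_r(\beta)n^r$, and $(n,\beta)$ is called *feasible* when $\mathcal E(n,m)\neq\emptyset$.

### Previous results

The conjecture is the minimum-degree counterpart of the clique density theorem of Razborov [12], Nikiforov [11] and Reiher [13]. That theorem prescribes only the number of edges, and its extremal graphs are in general irregular.

Lo [7] proved the conjecture in the following cases:

- $\delta\le 3n/4$, extended to $\delta\le4n/5$ (that is, $p\le4$) in his thesis [8];
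- $r=p+1$;
- $p/(p+1)-\varepsilon_p<\delta/n\le p/(p+1)$, for some $\varepsilon_p>0$;
- $K_{p+2}$-free graphs, for which he also proved Theorem 1 below.

Chase [2] observed that his proof of the Gan–Loh–Sudakov conjecture settles the case $r=3$ asymptotically. Chen, Gong, Lu, Tu and Yuan [3] recently adapted his argument to obtain the exact triangle bound for regular graphs, with its equality cases. We therefore regard the bound for $r=3$ as essentially known. To our knowledge, the conjecture was open for every pair $(r,p)$ with $p\ge5$ and $4\le r\le p$.

### New results

For $0\le r\le p+1$ put $\rho_r(G)=k_r(G)/L_r$.

**Theorem 1.** *Let $G$ have $n$ vertices and minimum degree at least $\delta$. Then*
$$1=\rho_1(G)\le\rho_2(G)\le\dots\le\rho_{p+1}(G).$$
*For each $t$ with $2\le t\le p$, we have $\rho_{t+1}(G)=\rho_t(G)$ if and only if $G\in\mathcal E(n,m)$.*

**Corollary 2.** *Lo's conjecture is true. Moreover, for all $r,n,\delta$,*
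$$L_r\le k_r(n,\delta)\le\Big(1+\frac1{m+b}\Big)L_r,$$
*and $k_r(n,\delta)=L_r$ whenever $m+b$ is even.*

Section 5 also gives a sharp bound for the hard-core model on graphs of given order and maximum degree.

### Method

Our proof resembles in outline the arguments of Bollobás and Nikiforov [1]. They use a weighted inequality between cliques of consecutive orders, taken from [10], and they bound clique counts by multiplying the Moon–Moser bounds [9] on the ratios $k_{t+1}/k_t$. Their weights are walk counts, which bring in the spectral radius.

Our weights depend instead on the size of the common neighbourhood of a clique. We apply them to a new inequality, Lemma 3, which detects that size modulo $m$. Lemma 3 strengthens the triangle inequality of [2, 3], and its proof uses Chase's idea of averaging over deleted neighbourhoods. Lemma 4(ii) is Lo's minimum-degree companion to the Moon–Moser count [7, Section 4]. All proofs below are self-contained.

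## 2. A local inequality

Fix $m$. For a vertex $v$ of a graph $F$, let $B(v)=V(F)\setminus N(v)$, so that $v\in B(v)$. Call $F$ *admissible* if $|B(v)|\le m$ for all $v$. The graph in Theorem 1 is admissible, and so is every induced subgraph of an admissible graph. Put
$$d_v=\frac{|B(v)|}m\in(0,1],\qquad q_{uv}=\frac{|B(u)\cap B(v)|}m,\qquad F_v=F[N(v)].$$
A sum over $(u,v)$ always runs over **ordered pairs of adjacent vertices**. We write $y_+=\max\{y,0\}$.

For $x,d\in[0,1]$ define
$$f(x)=x(1-x^2),\qquad \varphi_x(d)=(1-d)\big(1+\min\{x,d\}\big),$$
and set
$$R(F)=\frac1{m^2}\sum_{(u,v)}q_{uv},\qquad \Phi_x(F)=R(F)+\frac1m\sum_v\varphi_x(d_v).$$

Call a graph *balanced* if it is complete multipartite with all parts of size $m$. The graph with no vertices counts as balanced. If $\Phi_x(F)=0$, then $F$ is balanced: non-adjacency is transitive because $R(F)=0$, and every $d_v$ equals $1$.

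**Lemma 3.** *Let $F$ be admissible, and let $x\in[0,1]$ satisfy $|V(F)|/m-x\in\mathbb Z$. Then*
$$\Phi_x(F)\ge f(x).$$
*If $0<x<1$ and equality holds, then each vertex $w$ satisfies one of the following:*

*(a) $d_w=1$ and $\Phi_x(F_w)=f(x)$;*

*(b) $d_w=x$ and $F_w$ is balanced.*

**Proof.** We use induction on $|V(F)|$. If $F$ has no vertices, then $x\in\{0,1\}$ and both sides vanish. So let $\nu=|V(F)|/m>0$.

*Step 1: averaging over neighbourhoods.* The number $m^3R(F)$ counts triples $(u,v,z)$ with $uv$ an edge and $z\in B(u)\cap B(v)$. Such a triple lies in $F_w$ only if $w\notin B(u)\cup B(v)$. Hence
$$\nu R(F)\ge\frac1m\sum_wR(F_w)+\frac1{m^2}\sum_{(u,v)}q_{uv}(d_u+d_v-q_{uv}).$$

For adjacent $u,w$, let $d_{u|w}=d_u-q_{uw}$. This is the value of $d_u$ computed in $F_w$. We have
$$2q_{uw}(d_u+d_w-q_{uw})=(d_u^2-d_{u|w}^2)+(d_w^2-d_{w|u}^2).$$
Since $\nu=d_u+|N(u)|/m$, we also have
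$$\frac\nu m\sum_u\varphi_x(d_u)=\frac1m\sum_wd_w\varphi_x(d_w)+\frac1{m^2}\sum_{(u,w)}\varphi_x(d_u).$$
Write $\varphi_x(d)=1-d^2-\psi(d)$, where $\psi(d)=(1-d)(d-x)_+$. The last three displays give
$$\nu\Phi_x(F)\ge\frac1m\sum_w\big(d_w\varphi_x(d_w)+R(F_w)\big)+\frac1{m^2}\sum_{(u,w)}\big(1-d_{u|w}^2-\psi(d_u)\big).\tag{2}$$

*Step 2: an inequality for each edge.* Define
$$(x_w,\lambda_w)=\begin{cases}(x-d_w,\ 1)&\text{if }d_w\le x,\\ (x+1-d_w,\ d_w)&\text{if }d_w>x.\end{cases}$$
Then $x_w\in[0,1]$ and $|V(F_w)|/m-x_w\in\mathbb Z$. For adjacent $u,w$, write $y=d_{u|w}$ and put
$$\Gamma(u,w)=1-y^2-\lambda_w\varphi_{x_w}(y)=(1-y)(y-x_w)_++(1-\lambda_w)\varphi_{x_w}(y)\ge0.$$
We claim that
$$\Gamma(u,w)+\Gamma(w,u)\ge\psi(d_u)+\psi(d_w).\tag{3}$$

Let $q=q_{uw}$. Suppose first that $d_w\le x$. Then $\psi(d_w)=0$. Since $q\le d_w$, we have $y-x_w\ge d_u-x$. Also $1-y\ge1-d_u$. Thus $\Gamma(u,w)\ge\psi(d_u)$, and (3) follows. The case $d_u\le x$ is symmetric.

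Now suppose that $d_u,d_w>x$. Then
$$d_{u|w}-x_w=d_{w|u}-x_u=d_u+d_w-q-1-x=:\eta.$$
Using $\varphi_{x_w}(y)\ge1-y$, we get
$$\Gamma(u,w)\ge(1-d_u)\eta+(1-d_w)(1-d_u+q).$$
Adding the symmetric inequality shows that the left side of (3) is at least
$$(1-d_u)(\eta+1-d_w+q)+(1-d_w)(\eta+1-d_u+q)=\psi(d_u)+\psi(d_w).$$
This proves (3).

By (3), the last sum in (2) is at least $\sum_{(u,w)}\lambda_w\varphi_{x_w}(d_{u|w})$. The induction hypothesis now gives
$$\nu\Phi_x(F)\ge\frac1m\sum_w\big(d_w\varphi_x(d_w)+\lambda_w\Phi_{x_w}(F_w)\big)\ge\frac1m\sum_w\big(d_w\varphi_x(d_w)+\lambda_wf(x_w)\big).\tag{4}$$

*Step 3: an inequality for each vertex.* Fix $w$, write $d=d_w$, and let
$$\sigma=d\varphi_x(d)+\lambda_wf(x_w)-f(x).$$
If $d\le x$, then
$$\sigma=f(d)+f(x-d)-f(x)=3xd(x-d)\ge0.$$
If $d>x$, put $a=1-d$. Since $d(x+a)=x+a(d-x)\ge x$, we have
$$\sigma=(d-x)\big[d(x+a)(1+x+a)-(1+x)(x-a)\big]\ge(d-x)(1+x)a\ge0.$$
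So every summand on the right of (4) is at least $f(x)$, and $\Phi_x(F)\ge f(x)$.

Suppose that $0<x<1$ and equality holds. Then $\sigma=0$ and $\Phi_{x_w}(F_w)=f(x_w)$ for every $w$. The first condition forces $d_w\in\{x,1\}$. If $d_w=1$, then $x_w=x$, which gives (a). If $d_w=x$, then $\Phi_0(F_w)=0$, which gives (b). ∎

## 3. The inequalities in Theorem 1

Let $G$ be as in Theorem 1, and let $\mathcal K_j$ be its set of $j$-cliques. From now on $B(v)$ refers to $G$. For a clique $T$ put
$$B(T)=\bigcup_{v\in T}B(v),\qquad N(T)=V(G)\setminus B(T),$$
$$e(T)=|T|-\frac{|B(T)|}m\ge0,\qquad x(T)=c+e(T).$$
Thus $N(T)$ is the common neighbourhood of $T$, and
$$|N(T)|/m=p-|T|+x(T).\tag{5}$$
In particular, every clique of order at most $p$ extends to a larger clique. Summing (5) over $\mathcal K_t$ gives
$$\frac{t+1}m\,k_{t+1}(G)=(p+c-t)k_t(G)+\sum_{T\in\mathcal K_t}e(T).\tag{6}$$

The inequality $\rho_2(G)\ge1$ follows from the degree condition. Fix $t$ with $2\le t\le p$, and put
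$$s=p+1-t\ge1,\qquad W=\frac{s+c}{c(1+c)},\qquad K=\frac{sW}{t-1}+\frac sc.$$
We shall prove that
$$\sum_{T\in\mathcal K_t}e(T)\ge\frac{t(1-c)}{2K+t}\,k_t(G).\tag{7}$$

### 3.1. Counting at a single clique

For $T\in\mathcal K_t$ and $v\in T$ define
$$h(T)=x(T)-1,\qquad a_v(T)=x(T)-x(T-v)=1-\frac{|B(v)\setminus B(T-v)|}m.$$
Let $m\kappa_v(T)$ be the number of vertices of $B(v)$ that lie in exactly one of the other sets $B(u)$, $u\in T-v$. We omit the argument $T$ when it is clear. By (5), $|N(T)|=(s+h)m$.

**Lemma 4.** *For $T\in\mathcal K_t$ the following hold.*

*(i) For each $v\in T$, we have $0\le\kappa_v\le a_v\le1$ and $h\kappa_v\le(t-1)a_v$.*

*(ii) $\sum_{v\in T}a_v\le2e(T)$. Equality implies that $|B(v)|=m$ for all $v\in T$.*

**Proof.** (i) The definitions give
$$1-a_v+\kappa_v\le|B(v)|/m\le1,$$
so $\kappa_v\le a_v\le 1$. They also give
$$h\le e(T)\le t-|B(v)|/m\le t-1+a_v-\kappa_v.$$
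Since $\kappa_v\le1\le t-1$, it follows that
$$h\kappa_v\le(t-1)\kappa_v+\kappa_v(a_v-\kappa_v)\le(t-1)a_v.$$

(ii) The number of vertices lying in exactly one of the sets $B(v)$, $v\in T$, is $m\sum_v(1-a_v)$. Therefore
$$tm\ge\sum_{v\in T}|B(v)|\ge2|B(T)|-m\sum_{v\in T}(1-a_v).$$
This rearranges to the stated inequality and gives the equality condition. ∎

### 3.2. The weighted sum

For $c\le x<1$ define the weight
$$\omega(x)=\frac{s+x}{x(1+x)}=\frac1x\Big(1+\frac{s-1}{1+x}\Big)=\frac sx-\frac{s-1}{1+x}.$$
The number $W$ is the value of this expression at $x=c$. The last two forms show that
$$0\le W-\omega(x)\le\frac sc-\frac sx,\qquad W\le\frac sc.\tag{8}$$
For $a\in[0,1]$ put
$$H(x,a)=\begin{cases}\omega(x)\varphi_x(1-a)-(1-x)&\text{if }c\le x<1,\\0&\text{if }x\ge1.\end{cases}$$
For a clique $Q$, possibly empty, write
$$q_Q(u,v)=\frac{|(B(u)\cap B(v))\setminus B(Q)|}m.$$

We claim that every $Q\in\mathcal K_{t-1}$ satisfies
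$$0\le\frac Wm\sum_{(u,v)\text{ in }N(Q)}q_Q(u,v)+\sum_{v\in N(Q)}H\big(x(Q),a_v(Q+v)\big).\tag{9}$$
This is trivial if $x(Q)\ge1$.

If $x=x(Q)<1$, consider $F=G[N(Q)]$. By (5) it has $(s+x)m$ vertices, so Lemma 3 gives $\Phi_x(F)\ge f(x)$. In $F$, the parameters $d_v$ and $q_{uv}$ equal $1-a_v(Q+v)$ and $q_Q(u,v)$. Multiply the inequality by $m\omega(x)$, and note that
$$m\omega(x)f(x)=m(s+x)(1-x)=\sum_{v\in N(Q)}(1-x).$$
Using $\omega(x)\le W$ in the term involving $q_Q$, we obtain (9).

Next we sum (9) over $Q$ and express the result as a sum over $t$-cliques. Consider tuples $(Q,u,v,z)$, where $Q\in\mathcal K_{t-1}$, $(u,v)$ is an ordered edge in $N(Q)$, and $z\in Q$. Setting $T=Q-z+u+v$ puts them in bijection with tuples $(T,u,v,z)$, where $T\in\mathcal K_t$, the vertices $u,v\in T$ are distinct, and $z\in N(T)$. Moreover,
$$q_Q(u,v)\le q_{T-u-v}(u,v),\qquad \sum_{u\in T-v}q_{T-u-v}(u,v)=\kappa_v(T).$$
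It follows that
$$(t-1)\sum_{Q\in\mathcal K_{t-1}}\ \sum_{(u,v)\text{ in }N(Q)}q_Q(u,v)\le m\sum_{T\in\mathcal K_t}(s+h(T))\sum_{v\in T}\kappa_v(T).$$
Summing (9) therefore yields
$$0\le\sum_{T\in\mathcal K_t}\sum_{v\in T}J(T,v),\qquad\text{where}\quad J(T,v)=\frac{W(s+h)\kappa_v}{t-1}+H\big(x(T-v),a_v\big).\tag{10}$$

The weight $\omega$ was chosen so that $J$ has the following linear upper bound.

**Lemma 5.** *We have $J(T,v)\le Ka_v+h$. If $t\ge3$, $a_v>0$ and equality holds, then $x(T-v)=c$ and $h=0$.*

**Proof.** Write $x=x(T-v)$, $a=a_v$ and $\kappa=\kappa_v$, so that $h=x+a-1$. Since $\kappa\le a$, it suffices to prove
$$\frac{Wh\kappa}{t-1}+H(x,a)\le\frac{sa}c+h.\tag{11}$$
Equality in the lemma requires both $\kappa=a$ and equality in (11).

*Case 1: $x<1$ and $h\le0$.* Here $1-a\ge x$, so $\varphi_x(1-a)=a(1+x)$. Hence
$$H(x,a)=\frac{(s+x)a}x-(1-x)=\frac{sa}x+h.$$
Now (11) follows from $h\kappa\le0$ and $x\ge c$. If $\kappa=a>0$, equality forces $h=0$ and $x=c$.

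*Case 2: $x<1$ and $h>0$.* Here $\varphi_x(1-a)=a(2-a)=a(1+x-h)$, so
$$H(x,a)=\frac{sa}x+h-ha\,\omega(x).$$
We have $\kappa/(t-1)\le a$ and $h\le x<1$. By (8),
$$\frac{Wh\kappa}{t-1}+H(x,a)\le\frac{sa}x+h+ha\big(W-\omega(x)\big)\le\frac{sa}c+h.$$
The first inequality is strict if $t\ge3$ and $a>0$.

*Case 3: $x\ge1$.* Here $H(x,a)=0$ and $h\ge a\ge0$. By Lemma 4(i) and (8), the left side of (11) is at most $Wa\le sa/c$. So (11) holds, and it is strict if $a>0$. ∎

Combining (10), Lemma 5 and Lemma 4(ii), we get
$$0\le\sum_{T\in\mathcal K_t}\big(2Ke(T)+t\,h(T)\big)=\sum_{T\in\mathcal K_t}\big((2K+t)e(T)-t(1-c)\big).$$
This is (7).

### 3.3. Identifying the constant

Put $\ell_r=L_r/m^r$, so that
$$P(z):=\sum_r\ell_rz^r=(1+z)^{p-1}\Big(1+(1+c)z+\tfrac12c(1+c)z^2\Big).$$
Differentiation gives
$$(1+z)P'(z)=(p+c)P(z)+\tfrac12f(c)z^2(1+z)^{p-1}.\tag{12}$$
Comparing coefficients of $z^t$,
$$(t+1)\ell_{t+1}=(p+c-t)\ell_t+\frac{f(c)}2\binom{p-1}{t-2}.\tag{13}$$
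Expanding $P$ directly gives
$$\ell_t=\binom{p-1}{t-2}\left(\frac{s(s-1)}{t(t-1)}+\frac{(1+c)s}{t-1}+\frac{c(1+c)}2\right)=\binom{p-1}{t-2}\frac{c(1+c)(2K+t)}{2t}.$$
Together with (6), (7) and (13), this shows that
$$\frac{(t+1)k_{t+1}(G)}{m\,k_t(G)}\ \ge\ p+c-t+\frac{t(1-c)}{2K+t}\ =\ \frac{(t+1)L_{t+1}}{mL_t}.$$
Hence $\rho_{t+1}(G)\ge\rho_t(G)$, with equality exactly when equality holds in (7).

## 4. The equality case in Theorem 1

If $G\in\mathcal E(n,m)$, then every $\rho_r(G)$ equals $1$.

Conversely, suppose that $\rho_{t+1}(G)=\rho_t(G)$ for some $2\le t\le p$. Then equality holds in every instance of (9), Lemma 5 and Lemma 4(ii). Every vertex lies in a $t$-clique, so Lemma 4(ii) shows that $G$ is $\delta$-regular.

Suppose first that $c=1$. Equality in (7) gives $e(T)=0$ for all $T\in\mathcal K_t$. Every edge lies in a $t$-clique, so $B(u)\cap B(v)=\emptyset$ for every edge $uv$. Thus $G$ is balanced with $p+1$ parts. It belongs to $\mathcal E(n,m)$, with $K_{m,m}$ as the triangle-free graph.

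Now let $c<1$. Call an independent set of size $m$ a *block*. By the degree condition, a block is completely joined to the rest of $G$. We use induction on $t$.

**The case $t=2$.** Since $G$ is $\delta$-regular, $\rho_3(G)=\rho_2(G)=1$. Also every $d_v$ equals $1$, and $e(\{u,v\})=q_{uv}$ for every edge $uv$. By (6) and (13),
$$\Phi_c(G)=\frac2{m^2}\sum_{T\in\mathcal K_2}e(T)=2\big(3\ell_3-(p+c-2)\ell_2\big)=f(c)>0.$$
Choose an edge $uv$ with $q_{uv}>0$. Lemma 3(a) gives $\Phi_c(G_u)=f(c)$.

In $G_u$, the vertex $v$ has parameter $d_{v|u}=1-q_{uv}<1$, so alternative (b) of Lemma 3 applies to it. Thus $d_{v|u}=c$, and $G[N(\{u,v\})]$ is balanced on $n-m-cm=(p-1)m$ vertices.

So $G$ contains $p-1$ disjoint blocks. The remaining $m+b$ vertices induce a $b$-regular graph $G_0$, and $k_3(G)=L_3+k_3(G_0)$. Hence $G_0$ is triangle-free, and $G\in\mathcal E(n,m)$.

**The case $t\ge3$.** By (7), some $T\in\mathcal K_t$ has $e(T)>0$. Some $v\in T$ then has $a_v>0$, since otherwise the sets $B(v)$, $v\in T$, would be disjoint and of size $m$. Put $Q=T-v$. By Lemma 5, $x(Q)=c$ and $h(T)=0$, so $a_v=1-c$.

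Since $\omega(c)=W$, equality in (9) says that $\Phi_c(G[N(Q)])=f(c)$. In $G[N(Q)]$, the vertex $v$ has parameter $1-a_v=c$. By Lemma 3(b), $G[N(T)]$ is balanced. It has $sm\ge m$ vertices, so $G$ contains a block.

Delete this block to obtain an admissible graph $G'$ with parameters $p-1,m,b$. Let $L'_j$ be the corresponding numbers from (1), and put $\rho'_j=k_j(G')/L'_j$ for $j\le p$. Then
$$k_j(G)=k_j(G')+mk_{j-1}(G'),\qquad L_j=L'_j+mL'_{j-1}.$$
We have $k_{t+1}(G')\ge\rho'_tL'_{t+1}$. This follows from Section 3 if $t<p$, and from $L'_{p+1}=0$ if $t=p$. Hence $\rho_{t+1}(G)\ge\rho'_t$.

On the other hand, $\rho_t(G)$ is a weighted average of $\rho'_t$ and $\rho'_{t-1}$ with positive weights, and $\rho'_{t-1}\le\rho'_t$. So $\rho_{t+1}(G)=\rho_t(G)$ forces $\rho'_t=\rho'_{t-1}$. Since $2\le t-1\le p-1$, induction gives $G'\in\mathcal E(n-m,m)$. Therefore $G\in\mathcal E(n,m)$.

This completes the proof of Theorem 1. ∎

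## 5. Consequences

**Proof of Corollary 2.** Theorem 1 gives $k_r(G)\ge L_r$ for $r\le p+1$, and $L_r=0$ for larger $r$. If $k_r(G)=L_r$ for some $3\le r\le p+1$, then $\rho_2(G)=\rho_3(G)=1$, so $G\in\mathcal E(n,m)$. This proves Lo's conjecture.

If $m+b$ is even, there is a $b$-regular bipartite graph on $m+b$ vertices, because $b\le(m+b)/2$. So $\mathcal E(n,m)\ne\emptyset$ and $k_r(n,\delta)=L_r$.

If $m+b$ is odd, then $b\le(m+b-1)/2$. Take a $b$-regular bipartite graph on $m+b-1$ vertices and duplicate one vertex. The result is bipartite, has minimum degree $b$, and has $b(m+b+1)/2$ edges. Its join with $p-1$ independent sets of size $m$ has $n$ vertices and minimum degree $\delta$. By comparison with (1), this join has at most $\big(1+\frac1{m+b}\big)L_r$ cliques of order $r$. ∎

Taking complements turns these results into bounds on the number of independent sets of each size in a graph of given order and maximum degree. We record one further consequence.

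Let $Z_X(\lambda)=\sum_I\lambda^{|I|}$, where $I$ runs over the independent sets of a graph $X$. Then $\lambda Z_X'(\lambda)/Z_X(\lambda)$ is the mean size of an independent set in the hard-core model. Cutler and Radcliffe [4] proved that for an $(m-1)$-regular graph on $n$ vertices this mean is at least $n\lambda/(1+m\lambda)$; see [5, 6] for background. Their bound is attained only when $m$ divides $n$. Theorem 1 gives a correction term for the other residues.

**Corollary 6.** *Let $X$ have $n=pm+b$ vertices, where $p\ge1$ and $1\le b\le m$, and maximum degree at most $m-1$. Then for all $\lambda>0$,*
$$\frac{\lambda Z_X'(\lambda)}{Z_X(\lambda)}\ge\frac{n\lambda}{1+m\lambda}+\frac{b(m^2-b^2)\lambda^3}{(1+m\lambda)\big(2+2(m+b)\lambda+b(m+b)\lambda^2\big)}.$$
*Equality holds when the complement of $X$ lies in $\mathcal E(n,m)$.*

**Proof.** Let $k_j$ be the number of $j$-cliques in the complement of $X$, and let $L(\lambda)=\sum_jL_j\lambda^j=P(m\lambda)$. For $i<j$ we have $k_jL_i\ge k_iL_j$. This follows from Theorem 1 and $\rho_0=1$ if $j\le p+1$, and from $L_j=0$ otherwise. Hence
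$$\lambda\big(Z_X'L-Z_XL'\big)=\sum_{i<j}(j-i)(k_jL_i-k_iL_j)\lambda^{i+j}\ge0.$$
By (12), $\lambda L'(\lambda)/L(\lambda)$ equals the right side of the stated inequality. If the complement of $X$ lies in $\mathcal E(n,m)$, then $Z_X=L$. ∎

When $\mathcal E(n,m)$ is empty and $3\le r\le p+1$, our results give $L_r<k_r(n,\delta)\le\big(1+\frac1{m+b}\big)L_r$. Lo's conjecture predicts no exact value in these cases, and we do not determine one.

## References

1. B. Bollobás and V. Nikiforov, Cliques and the spectral radius, *J. Combin. Theory Ser. B* 97 (2007), 859–865.
2. Z. Chase, The maximum number of triangles in a graph of given maximum degree, *Advances in Combinatorics* 2020:10; arXiv:1912.01600.
3. Y.-H. Chen, S.-C. Gong, C. Lu, Z. Tu and L.-T. Yuan, The maximum number of triangles in regular graphs, arXiv:2610.39461 (2026).
4. J. Cutler and A. J. Radcliffe, Minimizing the number of independent sets in triangle-free regular graphs, arXiv:1610.05714.
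5. E. Davies, M. Jenssen, W. Perkins and B. Roberts, Independent sets, matchings, and occupancy fractions, arXiv:1508.04675.
6. E. Davies and R. J. Kang, The hard-core model in graph theory, arXiv:2501.03379.
7. A. S. L. Lo, Cliques in graphs with bounded minimum degree, *Combin. Probab. Comput.* 21 (2012), 457–482; arXiv:1009.5296.
8. A. S. L. Lo, *Cliques in Graphs*, Ph.D. thesis, University of Cambridge, 2010.
9. J. W. Moon and L. Moser, On a problem of Turán, *Publ. Math. Inst. Hungar. Acad. Sci.* 7 (1962).
10. V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, *Combin. Probab. Comput.* 11 (2002), 179–189.
11. V. Nikiforov, The number of cliques in graphs of given order and size, *Trans. Amer. Math. Soc.* 363 (2011), 1599–1618.
12. A. A. Razborov, On the minimal density of triangles in graphs, *Combin. Probab. Comput.* 17 (2008), 603–618.
13. C. Reiher, The clique density theorem, *Ann. of Math.* 184 (2016), 683–707.
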